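# A short proof of the L⁶ decay estimate for the adjoint Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shen and Wang proved sharp L⁶ decay estimates for the adjoint Radon transform in ℝ³ through a long case analysis of "reciprocal triangles". We give a short, self-contained proof of their full theorem. Its main step is to cut a circle into three arcs of equal mass and apply the Cauchy–Schwarz inequality. The proof gives explicit constants and a stronger weighted inequality, valid for arbitrary measurable supports.

## 1. Introduction

Let $d\omega$ be surface measure on $\mathbb S^2$. For $G\in L^2(\mathbb R\times\mathbb S^2)$ put
$$
\mathbf TG(x)=\int_{\mathbb S^2}G(x\cdot\omega,\omega)\,d\omega,\qquad x\in\mathbb R^3 .
$$
This is the adjoint of the Radon transform. It also reconstructs a free wave from its radiation field. The following is the main theorem of Li, Shen and Wang [6, Proposition 1.3].

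**Theorem A.** *There is an absolute constant $C$ with the following properties.*

*(a) Let $0<a<b\le 2a$, and let $G$ be supported in $\{a\le |s|\le b\}\times\mathbb S^2$. Then*
$$
\int_{|x|>R}|\mathbf TG|^6\,dx\le C\,\frac{(a/R)^2(1-a/b)^3}{1-a/R}\,\|G\|_2^6\qquad(R\ge b),\tag{1}
$$
$$
\int_{\mathbb R^3}|\mathbf TG|^6\,dx\le C\,(1-a/b)^2\,\|G\|_2^6 .\tag{2}
$$

*(b) Let $R\ge b>0$, and let $G$ be supported in $[-b,b]\times\mathbb S^2$. Then*
$$
\int_{|x|>R}|\mathbf TG|^6\,dx\le C\,(b/R)^2\,\|G\|_2^6 .\tag{3}
$$

### The known proof

The only earlier proof of Theorem A that I know is the one in [6], where the rate $R^{-2}$ is also shown to be optimal. That proof expands $|\mathbf TG|^6$ and splits the six directions into two "reciprocal" triples, chosen to maximize a product of determinants. It then bounds the integral of $1/\text{area}$ over all triangles in a planar annulus that are reciprocal to a given triangle. This bound requires a classification of reciprocal triangles and a dyadic decomposition in both size and angle, with many cases [6, §§3–4]. A further dyadic sum gives (b).

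### What is new

We prove a single inequality that contains (1), (2) and (3). For $|s|<r$ and a Borel set $E\subset\mathbb R$, define
$$
w(r,s)=|s|\,(r^2-s^2),\qquad W_E(r)=\int_{E\cap(-r,r)}w(r,s)^{-1/3}\,ds .
$$
Throughout, $C_0=486\pi$.

**Theorem B.** *Let $G\in L^2(\mathbb R\times\mathbb S^2)$ vanish outside $E\times\mathbb S^2$. Then, with the convention $0/0=0$,*
$$
\int_{\mathbb R^3}\frac{|\mathbf TG(x)|^6}{W_E(|x|)^3}\,dx\le C_0\,\|G\|_2^6 .\tag{4}
$$
*Moreover,*
$$
W_E(r)^3\le 27\,\frac{|E\cap(-r,r)|^2}{r^2}.\tag{5}
$$

In particular,
$$
\int_{\mathbb R^3}|\mathbf TG|^6\,dx\le 108\,C_0\|G\|_2^6,
\qquad
\int_{\mathbb R^3}|x|^2\,|\mathbf TG|^6\,dx\le 27\,C_0\,|E|^2\,\|G\|_2^6 .\tag{6}
$$
The second inequality strengthens [6, Corollary 1.4], which bounds only $\sup_R R^2\int_{|x|>R}|\mathbf TG|^6\,dx$, and only when $E$ is an interval.

Two changes make the proof short.

1. We fix $s$ first, so the directions $\omega$ lie on a circle instead of a band. Three distinct points of a circle are never collinear, and the determinant factors into their three mutual distances.
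2. We replace reciprocal triples by the product of three arcs of equal mass. The whole geometric analysis then reduces to one elementary integral.

There is no case analysis, dyadic decomposition, interpolation, Fourier transform, Sobolev inequality or wave equation theory. Beyond calculus and basic measure theory, Sections 2–4 use only the inequalities of Cauchy–Schwarz and Minkowski.

### Related work and credit

Estimating a Radon-like operator by a determinant change of variables goes back to Drury [2] and Christ [1]. Gressman [4] uses lower bounds for determinant functionals for this purpose. Inequality (9) below is a formula of Blaschke–Petkantschin type; see [7] for background. The idea of applying a determinant-weighted Cauchy–Schwarz inequality on a restricted set of triples is already in [6].

Lemma 1, with an unspecified constant, also follows from Gressman's general result [3, Theorem 1] applied to arc length on the circle. That result is proved by a sublevel-set bootstrap and multilinear interpolation. The trisection argument below replaces both.

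Lemma 2 is a spherical counterpart of the $L^2\to L^6$ bound for planar circular means that comes from the Strichartz estimate [9]. Schlag [8] gave a Fourier-free proof of the planar bound with a loss of $\varepsilon$ derivatives.

None of these results is used in the proofs of Theorems A and B.

## 2. Trisecting a circle

For $\theta=(\theta_1,\theta_2,\theta_3)$ put
$$
\Delta(\theta)=\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}| .
$$
This is four times the area of the triangle with vertices $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$.

**Lemma 1.** *For every measurable $f\ge0$ on $(-\pi,\pi)$,*
$$
\Big(\int_{-\pi}^{\pi}f\Big)^6\le 243\pi\int_{(-\pi,\pi)^3}\Delta(\theta)\prod_{j=1}^3f(\theta_j)^2\,d\theta .
$$

*Proof.* By truncation and monotone convergence we may assume $0<m:=\int f<\infty$. Choose $-\pi<\alpha<\beta<\pi$ so that $f$ has integral $m/3$ over each of the three factors of
$$
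B=(-\pi,\alpha)\times(\alpha,\beta)\times(\beta,\pi).
$$
By Cauchy–Schwarz,
$$
\Big(\frac m3\Big)^6=\Big(\int_B\prod_j f(\theta_j)\,d\theta\Big)^2\le\int_B\frac{d\theta}{\Delta(\theta)}\;\int_B\Delta(\theta)\prod_jf(\theta_j)^2\,d\theta .
$$
The six copies of $B$ obtained by permuting coordinates are disjoint. So the last integral is at most $1/6$ of the integral over $(-\pi,\pi)^3$. Since $3^6\cdot2\pi/6=243\pi$, it remains to show that $\int_B d\theta/\Delta\le2\pi$.

Put $t_j=\tan(\theta_j/2)$. Then
$$
d\theta_j=\frac{2\,dt_j}{1+t_j^2},\qquad |e^{i\theta_j}-e^{i\theta_k}|=\frac{2|t_j-t_k|}{\sqrt{(1+t_j^2)(1+t_k^2)}},
$$
and $B$ becomes $\{t_1<p<t_2<q<t_3\}$ for some $p<q$. All the factors $2$ and $1+t_j^2$ cancel in $d\theta/\Delta$. Using $t_3-t_1\ge2\sqrt{(t_2-t_1)(t_3-t_2)}$, we get
$$
\begin{aligned}
\int_B\frac{d\theta}{\Delta}
&=\int_p^q\!\int_{-\infty}^p\!\int_q^\infty\frac{dt_3\,dt_1\,dt_2}{(t_2-t_1)(t_3-t_2)(t_3-t_1)}\\
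&\le\frac12\int_p^q\!\int_{-\infty}^p\!\int_q^\infty\frac{dt_3\,dt_1\,dt_2}{(t_2-t_1)^{3/2}(t_3-t_2)^{3/2}}\\
&=2\int_p^q\frac{dt_2}{\sqrt{(t_2-p)(q-t_2)}}=2\pi .\qquad\blacksquare
\end{aligned}
$$

## 3. The estimate for a fixed $s$

Let $r=|x|>|s|$. Take an orthonormal frame, depending measurably on $x$, whose third vector is $x/r$. In this frame the circle $\{\omega\in\mathbb S^2:x\cdot\omega=s\}$ is parametrized by
$$
\omega(\theta)=(\rho\cos\theta,\ \rho\sin\theta,\ s/r),\qquad \rho=\sqrt{1-s^2/r^2},\quad -\pi<\theta\le\pi .
$$
Let $\mu_{x,s}$ be the measure $d\theta/r$ on this circle. In the coordinates $(s,\theta)$, surface measure on $\mathbb S^2$ is $d\theta\,ds/r$. That is,
$$
\int_{\mathbb S^2}g\,d\omega=\int_{-r}^{r}A_sg(x)\,ds,\qquad\text{where}\quad A_sg(x):=\int g\,d\mu_{x,s}.\tag{7}
$$

Write $D=|\det(\omega_1,\omega_2,\omega_3)|$. The determinant with rows $(\cos\theta_j,\sin\theta_j,1)$ has absolute value twice the area of the inscribed triangle, namely $\Delta(\theta)/2$. Hence, for $\omega_j=\omega(\theta_j)$,
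$$
D=\rho^2\,\frac{|s|}{r}\,\frac{\Delta(\theta)}2=\frac{w(r,s)}{2r^3}\,\Delta(\theta).\tag{8}
$$

**Lemma 2.** *For every $s\in\mathbb R$ and every Borel function $g\ge0$ on $\mathbb S^2$,*
$$
\int_{|x|>|s|}w(|x|,s)\,A_sg(x)^6\,dx\le C_0\,\|g\|_{L^2(\mathbb S^2)}^6 .
$$

*Proof.* Apply Lemma 1 to $f(\theta)=g(\omega(\theta))$, multiply by $w(r,s)\,r^{-6}$, and use (8). This gives
$$
w(|x|,s)\,A_sg(x)^6\le C_0\int g(\omega_1)^2g(\omega_2)^2g(\omega_3)^2\,D\;d\mu_{x,s}^{\otimes3}.
$$
It therefore suffices to show that, for every Borel $F\ge0$ on $(\mathbb S^2)^3$,
$$
\int_{|x|>|s|}\int F\,D\;d\mu_{x,s}^{\otimes3}\,dx\le\int F\,d\omega_1\,d\omega_2\,d\omega_3 .\tag{9}
$$

First let $F$ be continuous, and put
$$
F_\varepsilon(x)=\varepsilon^{-3}\int F\,D\,\prod_{j=1}^3\mathbf 1_{[s,s+\varepsilon]}(x\cdot\omega_j)\;d\omega_1\,d\omega_2\,d\omega_3 .
$$
When $D\neq0$, the three conditions $x\cdot\omega_j\in[s,s+\varepsilon]$ define a parallelepiped of volume $\varepsilon^3/D$. By Tonelli's theorem, $\int_{\mathbb R^3}F_\varepsilon\,dx$ is at most the right side of (9).

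Now fix $x$ with $|x|>|s|$. By (7), for small $\varepsilon$ the number $F_\varepsilon(x)$ is the mean over $(s_1,s_2,s_3)\in[s,s+\varepsilon]^3$ of
$$
\int F\,D\;d\mu_{x,s_1}\,d\mu_{x,s_2}\,d\mu_{x,s_3}.
$$
This expression is continuous in $(s_1,s_2,s_3)$. So $F_\varepsilon(x)\to\int FD\,d\mu_{x,s}^{\otimes3}$ as $\varepsilon\to0$, and Fatou's lemma gives (9) for continuous $F$.

Each side of (9) is the integral of $F$ against a Borel measure on the compact metric space $(\mathbb S^2)^3$. Both measures are finite, by the case $F=1$, and hence regular. The inequality therefore extends from continuous $F\ge0$ to all Borel $F\ge0$. $\blacksquare$

## 4. Proofs of the theorems

### Proof of Theorem B

We first prove (5), which also shows that $W_E$ is finite. For $|s|<r$ let $d(s)=\min(|s|,\,r-|s|)$. Then
$$
w(r,s)=|s|\,(r-|s|)(r+|s|)\ge \tfrac12r^2\,d(s).
$$
The set $\{s\in(-r,r):d(s)<t\}$ has measure at most $4t$. So the decreasing rearrangement of $d^{-1/3}$ is at most $(u/4)^{-1/3}$ at the point $u$. With $\ell=|E\cap(-r,r)|$, we obtain
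$$
W_E(r)\le\Big(\frac2{r^2}\Big)^{1/3}\int_0^\ell\Big(\frac u4\Big)^{-1/3}du=3\Big(\frac \ell r\Big)^{2/3},
$$
which is (5).

For (4), we may take $G$ to be Borel and nonnegative, since $|\mathbf TG|\le\mathbf T|G|$. (The bound for $\mathbf T|G|$ also shows that the integral defining $\mathbf TG$ converges absolutely for almost every $x$.) Write $G_s=G(s,\cdot)$, and set
$$
h_s(x)=w(|x|,s)^{1/3}\,\big(A_sG_s(x)\big)^2\quad\text{if }|x|>|s|,\qquad h_s(x)=0\quad\text{otherwise}.
$$
By (7) and Cauchy–Schwarz,
$$
\mathbf TG(x)^2=\Big(\int_{E\cap(-|x|,|x|)}A_sG_s(x)\,ds\Big)^2\le W_E(|x|)\int_{\mathbb R}h_s(x)\,ds .
$$
By Minkowski's integral inequality and Lemma 2,
$$
\Big\|\frac{(\mathbf TG)^2}{W_E(|\cdot|)}\Big\|_{L^3(\mathbb R^3)}\le\int_{\mathbb R}\|h_s\|_{L^3(\mathbb R^3)}\,ds\le C_0^{1/3}\int_{\mathbb R}\|G_s\|_{L^2(\mathbb S^2)}^2\,ds=C_0^{1/3}\,\|G\|_2^2 .
$$
Cubing gives (4). $\blacksquare$

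### Proof of Theorem A

By (4), it suffices in each case to bound $W_E(r)^3$ on the region of integration. We obtain the theorem with $C=432\,C_0$.

*Inequality (1).* Take $E=\{a\le|s|\le b\}$ and $r>R\ge b$. On $E$ we have $w(r,s)\ge aR\,(R-|s|)$. Therefore
$$
W_E(r)\le\frac{2}{(aR)^{1/3}}\int_a^b\frac{ds}{(R-s)^{1/3}}
=3\,\frac{(R-a)^{2/3}-(R-b)^{2/3}}{(aR)^{1/3}}
\le\frac{3(b-a)}{\big(aR(R-a)\big)^{1/3}},
$$
where we used $(R-b)^{2/3}\ge(R-b)(R-a)^{-1/3}$. Thus
$$
W_E(r)^3\le\frac{27(b-a)^3}{aR(R-a)}=27\Big(\frac ba\Big)^3\,\frac{(a/R)^2(1-a/b)^3}{1-a/R},
$$
and $27(b/a)^3\le216$.

*Inequality (2).* Take the same $E$. Then $\mathbf TG(x)=0$ for $|x|<a$. For $r\ge a$, (5) gives
$$
W_E(r)^3\le108\,(b-a)^2/a^2\le432\,(1-a/b)^2 .
$$

*Inequality (3).* Take $E=[-b,b]$. For $r>R$, (5) gives $W_E(r)^3\le108\,(b/R)^2$. $\blacksquare$

## 5. Two remarks

**The circular-mean estimate is implicit in Theorem A.** Apply (1) to $G=\mathbf 1_{[a,b]}(s)\,g(\omega)$ with $g\ge0$ continuous, divide by $(b-a)^6$, and let $b\downarrow a$. Fatou's lemma gives
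$$
\int_{|x|>R}(A_ag)^6\,dx\le \frac{C}{aR(R-a)}\,\|g\|_2^6\qquad(R>a).
$$
Up to a constant, this is Lemma 2 on $\{|x|>R\}$ with the weight replaced by its infimum there. So any proof of Theorem A at full strength also proves a loss-free $L^2\to L^6$ estimate for circular means.

**Non-radiative waves.** This application uses the following facts about radiation fields, as given in [5] and recalled in [6, §1]. Every finite-energy solution of $\partial_t^2u=\Delta u$ on $\mathbb R^3\times\mathbb R$ has the form
$$
u(x,t)=\frac1{2\pi}\int_{\mathbb S^2}G(x\cdot\omega+t,\omega)\,d\omega,\qquad \mathcal E:=\|\nabla_{t,x}u(\cdot,0)\|_2^2=2\|G\|_2^2 .
$$
Moreover, $G$ is supported in $[-b,b]\times\mathbb S^2$ if and only if $\int_{|x|>b+|t|}|\nabla_{t,x}u|^2\,dx\to0$ as $t\to\pm\infty$.

For such a non-radiative wave, $u(x,t)=0$ when $|t|>|x|+b$. Hence $|x|+|t|\le2|x|+b$ wherever $u\ne0$. Applying both inequalities in (6) to $G(\cdot+t,\cdot)$, with $E=[-b-t,\,b-t]$, gives
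$$
\sup_{t\in\mathbb R}\int_{\mathbb R^3}(|x|+|t|)^2\,|u(x,t)|^6\,dx\le C'\,b^2\,\mathcal E^3
$$
with an absolute constant $C'$. This contains both $L^6$ decay estimates of [6, Proposition 1.6], the one in $R$ and the one in $|t|$. The exterior $L^p_tL^q_x$ bounds of that proposition then follow by interpolation with the standard Strichartz estimates, exactly as in [6].
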